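\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[subsection]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lemm}[thrm]{Lemma}
\newtheorem{mainthrm}{Theorem}
\renewcommand{\themainthrm}{\Alph{mainthrm}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{nttn}[thrm]{Notation}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cut}[1]{\langle #1\rangle}
\newcommand{\tf}[1]{\mathsf{#1}}
\newcommand{\ttt}{\tf{tt}}
\newcommand{\fff}{\tf{ff}}
\newcommand{\hd}{\tf{hd}\,}
\newcommand{\tg}{\tf{tg}\,}
\newcommand{\bd}{\tf{bd}\,}
\newcommand{\Lam}{\mathrm{Lam}}

\title{Lattices of equational theories and of $\lambda$-theories,
with a solution of the Birkhoff--Mal'cev problem for finite modular
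and finite join-semidistributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finite modular lattices, and which finite
join-semidistributive lattices, are the lattice of all extensions of an
equational theory. The criterion is intrinsic and can be tested in polynomial
time. It is also necessary for theories of the untyped $\lambda$-calculus.
Conversely, every finite distributive lattice and every finite lattice with one
coatom is the lattice of all extensions of a $\lambda$-theory.

\medskip\noindent
\emph{Keywords:} lattices of equational theories, Birkhoff--Mal'cev problem,
lambda-theories, congruence lattices, fresh atoms.
\end{abstract}

\section{Introduction}

This paper asks which lattices can be formed by all the extensions of a single
theory. We consider first equational theories and then theories of the untyped
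$\lambda$-calculus. In outline:
\begin{itemize}
\item We isolate a property of lattices, which we call \emph{contractibility}.
\item We show that within a large class of finite lattices it holds exactly of
the lattices of equational theories.
\item We realise two large families of contractible lattices in the pure
$\lambda$-calculus.
\end{itemize}

\subsection{The main results}

A \emph{deflation} of a lattice $L$ is a join-preserving map $f:L\to L$ with
$f(x)\le x$ for all $x$. Call $L$ \emph{contractible} when there are deflations
$0=f_0,f_1,\dots,f_m=\id$ and join-prime elements $e_1,\dots,e_m$ such that
\begin{equation}\label{eq.contraction}
f_k(x)\le f_{k-1}(x)\vee e_k\qquad(x\in L,\ 1\le k\le m).
\end{equation}
We call such data a \emph{contraction}.

\begin{mainthrm}\label{thrm.A}
Suppose $L$ has finite height. Suppose also that $L$ is modular, or $L$ is
join-semidistributive, or the top of $L$ is a join of join-prime elements. The
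following are equivalent:
\begin{enumerate}
\item $L$ is isomorphic to the lattice of all extensions of an equational theory.
\item $L$ is isomorphic to the congruence lattice of an algebra with a switch
(Definition~\ref{defn.switch}).
\item $L$ is contractible.
\end{enumerate}
\end{mainthrm}

For finite $L$, condition~3 can be tested in polynomial time
(Proposition~\ref{prop.algorithm}). In the modular case it takes a simple form
(Proposition~\ref{prop.modular}):
\begin{quote}
\emph{A finite modular lattice is a lattice of equational theories if and only if
each of its homomorphisms onto a simple lattice sends some join-prime element to
the top.}
\end{quote}

The extensions of a $\lambda$-theory satisfy condition~2, so under the hypotheses
of Theorem~\ref{thrm.A} they too must form a contractible lattice. We prove a
partial converse.

\begin{mainthrm}\label{thrm.B}
Suppose $P$ is a finite poset and each $K_p$, for $p\in P$, is a finite lattice
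with exactly one coatom. Then
\[
\Bigl\{x\in\prod_{p\in P}K_p\ \Bigm|\ \text{if $q<p$ and $x_p=1$ then $x_q=1$}\Bigr\}
\]
is isomorphic to the lattice of all extensions of a theory of the pure
$\lambda$-calculus. In particular, so is every finite distributive lattice and
every finite lattice with exactly one coatom.
\end{mainthrm}

We do not characterise arbitrary finite lattices of equational theories, and we do
not know whether every finite contractible lattice arises from a
$\lambda$-theory. See Subsection~\ref{subsect.future}.

\subsection{Why study the lattice of extensions?}

Gabbay and Gabbay \cite{GG} give lattice and topological semantics for
$\lambda$-theories, one theory at a time. They also point out that their
structures can be axiomatised equationally, so that universal algebra applies.
From that viewpoint the next object of study is the lattice formed by the theories
themselves. By Salibra \cite{Sal} it is a lattice of equational theories.

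To describe lattices of equational theories is an old problem of Birkhoff and
Mal'cev; see \cite{Mal} and the accounts in \cite{AN,BS}. All of the difficulty
lies at the top of the lattice. Any algebraic lattice occurs once a new top
element is added to it \cite{PT}, yet the five-element lattice $M_3$ does not occur
\cite{Lam86}. Contractibility says precisely what the top must satisfy, for the
lattices in Theorem~\ref{thrm.A}.

\subsection{A guide to the paper}

Section~\ref{sect.background} fixes terminology. Section~\ref{sect.contractions}
proves that contractibility is necessary and shows how to recognise it.
Section~\ref{sect.points} turns a contraction into a space with lattice-valued
distances. Section~\ref{sect.words} builds an algebra over that space and finds
all the extensions of its theory. The steps to look at first are
Definition~\ref{defn.marker} and Lemma~\ref{lemm.homotopy}.

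Sections~\ref{sect.model} and~\ref{sect.pure} prove Theorem~\ref{thrm.B}, and can
be read independently of Part~\ref{part.equational}. There, fresh atoms record
where a result came from (Lemma~\ref{lemm.close}), and a change of application
operation removes all constants from the language (Lemma~\ref{lemm.generate}).

\section{Background on lattices and theories}\label{sect.background}

\subsection{Lattices}

A lattice has \textbf{finite height} when the lengths of its chains are bounded.
It is then complete, and all its ideals are principal. An element $e\ne0$ is
\textbf{join-prime} when $e\le x\vee y$ implies $e\le x$ or $e\le y$. A lattice is
\textbf{join-semidistributive} when $x\vee y=x\vee z$ implies
$x\vee y=x\vee(y\wedge z)$.

We use two results from the literature. Neither is needed for
Theorem~\ref{thrm.A}.

\begin{thrm}[see \cite{Gra}]\label{thrm.modular}
The congruence lattice of a finite modular lattice is Boolean, and the congruence
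generated by a covering pair is an atom.
\end{thrm}

\begin{thrm}[T\r{u}ma; Repnitski\u{\i} and T\r{u}ma \cite{Tum,RT}]\label{thrm.tuma}
Every finite lattice is isomorphic to an interval in the subgroup lattice of a
countable group.
\end{thrm}

\subsection{Theories}

A \textbf{$\lambda$-theory} is a congruence on pure $\lambda$-terms that contains
$\beta$-conversion \cite{Bar}.

\begin{nttn}
If $\Sigma$ is an equational theory or a $\lambda$-theory, then $\Ext(\Sigma)$ is
the lattice of theories in the same language that contain $\Sigma$. Its top is the
inconsistent theory.
\end{nttn}

\begin{defn}\label{defn.switch}
A \textbf{switch} on an algebra is a binary polynomial operation $b$ with elements
$\mathbf 0$ and $\mathbf 1$ such that $b(\mathbf 0,x)=b(\mathbf 0,y)$ and
$b(\mathbf 1,x)=x$ for all $x,y$.
\end{defn}

\begin{lemm}[\cite{McK,LS}]\label{lemm.switch}
$\Ext(\Sigma)$ is isomorphic to the congruence lattice of an algebra with a switch.
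\end{lemm}
\begin{proof}
For an equational theory, take its free algebra on $x_0,x_1,\dots$ and add all
endomorphisms as operations. The congruences are then the extensions of $\Sigma$.
They respect the operation $b(t,u)$ that substitutes $u$ for $x_1$ in $t$, so we
may add that as well. Take $\mathbf 0=x_0$ and $\mathbf 1=x_1$.

The extensions of a $\lambda$-theory correspond to the congruences of its closed
term model under application: two terms are equated when their closures are
congruent. Take $b$ to be application, $\mathbf 0=KI$ and $\mathbf 1=I$.
\end{proof}

\part{Lattices of equational theories}\label{part.equational}

\section{Contractions}\label{sect.contractions}

\subsection{From a switch to a contraction}

\begin{lemm}\label{lemm.path}
Suppose $A$ has a switch and $\gamma_1\vee\dots\vee\gamma_r=1$ in $\Con(A)$. Then
there are deflations $0=f_0,\dots,f_m=\id$ of $\Con(A)$ such that for each $k$
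there is an $i$ with $f_k(\theta)\le f_{k-1}(\theta)\vee\gamma_i$ for all $\theta$.
\end{lemm}
\begin{proof}
Choose $\mathbf 0=a_0,\dots,a_m=\mathbf 1$ with each $(a_{k-1},a_k)$ in some
$\gamma_i$. Let $f_k(\theta)$ be the congruence generated by the pairs
$(b(a_k,x),b(a_k,y))$ for $(x,y)\in\theta$. Clearly $f_k(\theta)\le\theta$,
$f_0=0$ and $f_m=\id$.

Now $f_k(\theta)\le\psi$ if and only if $\theta$ is contained in the inverse image
of $\psi$ under $b(a_k,-)$, which is an equivalence relation. So $f_k$ preserves
joins. The inequality holds because $b(a_k,x)$ and $b(a_{k-1},x)$ are
$\gamma_i$-related for all $x$.
\end{proof}

\begin{prop}\label{prop.necessary}
In Theorem~\ref{thrm.A}, condition~2 implies condition~3.
\end{prop}
\begin{proof}
If $1$ is a join of join-primes then it is a join of finitely many, and we apply
Lemma~\ref{lemm.path}. So in the other two cases it suffices to show that for each
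coatom $c$ there is a least element $\alpha\not\le c$. Such an $\alpha$ is
join-prime, and the join of all of them lies below no coatom.

Let $\alpha$ be minimal with $\alpha\not\le c$, and suppose $\beta\not\le c$. We
show that $\alpha\wedge\beta\not\le c$, whence $\alpha\le\beta$. Note that
$\alpha\vee c=\beta\vee c=1$.
\begin{itemize}
\item \emph{The join-semidistributive case.} We have $(\alpha\wedge\beta)\vee c=1$.
\item \emph{The modular case.} Apply Lemma~\ref{lemm.path} to $\beta\vee c=1$, and
take the least $k$ with $f_k(\alpha)=\alpha$. By minimality of $\alpha$ we have
$f_{k-1}(\alpha)\le\alpha\wedge c$. Since $\alpha\not\le c$, step $k$ must use
$\beta$, so $\alpha\le(\alpha\wedge c)\vee\beta$. By modularity
$\alpha=(\alpha\wedge c)\vee(\alpha\wedge\beta)$, and so
$\alpha\wedge\beta\not\le c$.\qedhere
\end{itemize}
\end{proof}

\subsection{Normal contractions}

\begin{lemm}\label{lemm.normal}
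A nontrivial contractible lattice of finite height has a contraction such that,
for some $n\ge1$ with $2n<m$:
\begin{enumerate}
\item $f_jf_k=f_{\min(j,k)}$ for all $j,k$, and $f_0\le\dots\le f_m$.
\item $f_k=0$ for $k\le2n$.
\item Every $e_k$ occurs among $e_1,\dots,e_n$, and also among
$e_{n+1},\dots,e_{2n}$.
\end{enumerate}
\end{lemm}
\begin{proof}
Joins and composites of deflations are deflations. First replace $f_k$ by
$f_0\vee\dots\vee f_k$. Next replace $f_k$ by $f_k^N$, where $N$ is the height of
the lattice. This power is idempotent, and \eqref{eq.contraction} survives by
induction on $i$:
\[
f_k^{i+1}(x)\le f_k\bigl(f_{k-1}^i(x)\vee e_k\bigr)\le f_{k-1}^{i+1}(x)\vee e_k .
\]
For $j\le k$ we now have $f_j=f_jf_j\le f_jf_k\le f_j$, and likewise for $f_kf_j$.
Finally let $n$ be the current length, and prefix two copies of $e_1,\dots,e_n$
with zero deflations.
\end{proof}

\subsection{Recognising contractible lattices}

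\begin{prop}\label{prop.algorithm}
Contractibility of a finite lattice $L$ is decidable in time polynomial in $|L|$.
\end{prop}
\begin{proof}
Given a deflation $f$ and a join-prime $e$, we compute the greatest deflation $g$
with $g(x)\le f(x)\vee e$ for all $x$. Start from $g(x)=x\wedge(f(x)\vee e)$.
Whenever $z\le x\vee y$, replace $g(z)$ by $g(z)\wedge(g(x)\vee g(y))$. After at
most $|L|^2$ strict decreases, $g$ is a deflation. Every deflation below the
starting map remains below $g$ throughout. In particular $f\le g$.

Begin with $f=0$ and apply this operation for all join-primes until $f$ is stable.
There are at most $|L|^2$ strict increases. If we reach $\id$ then we have found a
contraction. Conversely, by induction on $k$ the stable $f$ lies above the map
$f_k$ of any contraction.
\end{proof}

\begin{prop}\label{prop.modular}
A finite modular lattice $L$ is contractible if and only if for every homomorphism
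$h$ from $L$ onto a simple lattice there is a join-prime $e\in L$ with $h(e)=1$.
\end{prop}
\begin{proof}
\emph{The right-to-left implication.}
Let $f_h(x)$ be the least element with the same image as $x$. This is $h$ followed
by its lower adjoint, so it is a deflation. If $h(e)=1$ then $f_h(x)\le e$ for all
$x$. By Theorem~\ref{thrm.modular} the simple quotients separate the elements of
$L$. Since $\bigvee_hf_h(x)$ and $x$ have the same images, they are equal. So the
partial joins of the $f_h$ form a contraction.

\emph{The left-to-right implication.}
Take a contraction as in Lemma~\ref{lemm.normal}. The kernel of an idempotent
deflation $f$ is a lattice congruence. For if $f(x)=f(y)$ then
$f(x\wedge z)\le y\wedge z$, so $f(x\wedge z)\le f(y\wedge z)$, and symmetrically.

Let $k\ge1$ be least with $\ker f_k\subseteq\ker h$, and suppose $h(e_k)\ne1$. Take
$j$ minimal with $h(j)\not\le h(e_k)$. It is join-irreducible, with lower cover
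$j_*$ say. Since $h(f_k(j))=h(j)$, we have $f_k(j)=j$. If $f_{k-1}(j)\le j_*$ then
$h(j)\le h(j_*)\vee h(e_k)=h(e_k)$, which is false. So $f_{k-1}(j)=j$.

Thus neither $\ker f_{k-1}$ nor $\ker h$ contains the atom of $\Con(L)$ generated
by $(j_*,j)$. As $\ker h$ is a coatom of a Boolean lattice, it is the complement
of that atom. Hence $\ker f_{k-1}\subseteq\ker h$, contrary to the choice of $k$.
\end{proof}

\begin{xmpl}\label{xmpl.small}
Let $a_1,a_2,a_3$ be the atoms of $M_3$. Both lattices below are sublattices of the
product of $M_3$ with a Boolean lattice, so they are modular.
\begin{enumerate}
\item Take the pairs $(x,J)$ with $J\subseteq\{1,2,3\}$ and $x\ge a_i$ for all
$i\in J$. There are fifteen. The join-primes are the $(a_i,\{i\})$, and none
projects to the top of $M_3$. So this is not a lattice of equational theories.

It does satisfy Lampe's Zipper condition, which says that $\bigvee_t\alpha_t=1$ and
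$\alpha_t\wedge c=z$ for all $t$ imply $c=z$. Indeed every join-irreducible lies
below a join-prime, hence below some $\alpha_t$.
\item Take the pairs $(x,J)$ with $J\subseteq\{1,2\}$, where $x=1$ if $1\in J$ and
$x\ge a_1$ if $2\in J$. There are nine. The join-primes $(1,\{1\})$ and
$(a_1,\{2\})$ show that this lattice is contractible.
\end{enumerate}
\end{xmpl}

\section{A space of points}\label{sect.points}

For the rest of Part~\ref{part.equational}, fix a nontrivial lattice $L$ of finite
height and a contraction as in Lemma~\ref{lemm.normal}. We call $0,\dots,m$
\textbf{levels}. \textbf{Step} $k$ lies between levels $k-1$ and $k$.

\subsection{Profiles}

The distance between two points will have one component for each level.

\begin{defn}
For $\alpha\in L$ and $n<j\le m$ define elements of $L^{\{0,\dots,m\}}$ by
\[
\hat\alpha_k=f_k(\alpha),\qquad
(Z_j)_k=\begin{cases}e_j&k\ge j\\0&k<j.\end{cases}
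\]
A \textbf{profile} is a join $\hat\alpha\vee\bigvee_{j\in J}Z_j$. Profiles form a
join-semilattice $S$ with zero. For a level $\ell$ put
$(T_\ell\xi)_k=\xi_{\min(k,\ell)}$.
\end{defn}

\begin{lemm}\label{lemm.profile}
Every profile satisfies $\xi_k=0$ for $k\le n$, and
$\xi_{k-1}\le\xi_k\le\xi_{k-1}\vee e_k$. The $T_\ell$ are commuting
join-endomorphisms of $S$.
\end{lemm}
\begin{proof}
It suffices to check the generators. By Lemma~\ref{lemm.normal}(1) we have
$T_\ell\hat\alpha=\widehat{f_\ell(\alpha)}$. Also $T_\ell Z_j$ is $Z_j$ if
$j\le\ell$, and $0$ otherwise.
\end{proof}

\begin{defn}
A \textbf{space} is a set $X$ with a symmetric map $d:X^2\to S$ such that
$d(x,x)=0$ and $d(x,z)\le d(x,y)\vee d(y,z)$. Distinct points may have distance $0$.
Write $d_k(x,y)$ for the $k$th component of $d(x,y)$. An \textbf{$\ell$-map}
between spaces is an injection $s$ with $d(sx,sy)=T_\ell\,d(x,y)$.
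\end{defn}

\subsection{A space with enough maps}

The next proof adapts the technique of J\'onsson and Pudl\'ak \cite{Jon,Pud}.

\begin{prop}\label{prop.space}
There is a space $X$ with a family of maps $s:X\to X$, called \textbf{letters},
each with a \textbf{rank} $r(s)\in\{n,\dots,m\}$, such that:
\begin{enumerate}
\item Each letter $s$ is an $r(s)$-map, and every rank from $n$ to $m$ occurs.
\item Every profile is the distance between two distinct points.
\item Suppose $x\ne y$, $u\ne u'$, $v\ne v'$ and $d(x,y)\le d(u,u')\vee d(v,v')$.
Then there is a chain $x=z_0,\dots,z_6=y$ in which each $(z_{i-1},z_i)$ is the
image of $(u,u')$ or of $(v,v')$ under a letter.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{One round of gluing.}
Given a space $Y$, form $F(Y)$ by attaching to $Y$ the following.
\begin{itemize}
\item For each $z\in Y$ and each $\ell\ge n$, a copy of $(Y,T_\ell d)$, glued at $z$.
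\item For each tuple $(x,y,u,u',v,v')$ in $Y$ as in part~3, a \emph{handle}. This
consists of copies $Y_1,\dots,Y_6$ of $Y$, glued in a row along points
$x=z_0,\dots,z_6=y$. In $Y_i$ the pair $(z_{i-1},z_i)$ is the copy of $(u,u')$ if
$i$ is odd, and of $(v,v')$ if $i$ is even.
\end{itemize}
Call $Y$ and the attached copies \emph{pieces}. A \emph{route} is a finite sequence
of moves, each within a piece, and its \emph{cost} is the join of the distances
moved. We claim that any two points $p,q$ are joined by a route of least cost,
which can be chosen from the pattern of gluing alone.

For a given handle write $\omega=d(u,u')\vee d(v,v')$. This bounds $d(x,y)$ and the
cost of crossing any $Y_i$. Crossing an odd piece and an even piece costs at least
$\omega$. So crossing a whole handle can be replaced by a move in $Y$. We can also
delete loops, and merge consecutive moves in one piece. None of this raises the
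cost, and it leaves the following cases.
\begin{itemize}
\item \emph{$p$ and $q$ lie in one piece.} The direct move is cheapest. The only
other candidate goes round the rest of a handle, and so pays $\omega$.
\item \emph{Otherwise, $p\in Y_a$ and $q\in Y_b$ in one handle, with $b-a>0$ as
small as possible.} There is an inner route along the handle and an outer route
through $Y$. If one of them pays $\omega$, then by the triangle inequality in $Y_a$
and $Y_b$ the other is no dearer. If $b-a\ge3$ the inner route pays $\omega$, and
we choose the outer. If $b-a\le2$ the outer route crosses pieces of both parities,
and we choose the inner.
\item \emph{Otherwise, every route meets $Y$.} A copy glued at one point has only
one exit. From $Y_1$, $Y_2$ or $Y_3$ choose the exit $x$, and from the rest of the
handle choose $y$. The other exit pays $\omega$, so it costs at least as much as
the chosen exit followed by a move between $x$ and $y$. Join the exits for $p$ and
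$q$ by one move in $Y$.
\end{itemize}
This proves the claim. Least cost makes $F(Y)$ a space, and every piece keeps its
distances.

\emph{Extending maps.}
Let $s:Y\to Y'$ be an $\ell$-map. Since $T_\ell$ preserves joins, $s$ sends the
index of an attachment to the index of an attachment. Mapping each copy into the
corresponding copy by $s$ gives an injection $F(s):F(Y)\to F(Y')$ extending $s$.
It sends chosen routes to chosen routes and applies $T_\ell$ to their costs. So it
is an $\ell$-map.

\emph{The limit.}
Let $X_0=S\cup\{*\}$, with $d(*,\xi)=\xi$ and $d(\xi,\eta)=\xi\vee\eta$ for
$\xi\ne\eta$. Put $X_{i+1}=F(X_i)$ and $X=\bigcup_iX_i$. Each map $s$ from $X_i$
onto one of its attached copies extends through $F(s),F(F(s)),\dots$ to a map
$X\to X$. These are the letters. Those from handles have rank $m$, and those from
copies of $(X_i,T_\ell d)$ have rank $\ell$.
\end{proof}

\section{The algebra of words and its theories}\label{sect.words}

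Fix $X$ and its letters from Proposition~\ref{prop.space}.

\subsection{Words and markers}

\begin{defn}
A \textbf{symbol} is a letter, or a \textbf{cut} $\cut t$ where $t$ is a level. The
rank of $\cut t$ is $t$. A \textbf{tail} is a point of $X$, or one of the
\textbf{tokens} $\sharp_0,\sharp_1,\dots$. A \textbf{word} is a finite string of
symbols followed by a tail. Write $V$ for the set of words.

The \textbf{value} $|v|\in X$ of a word is obtained by ignoring the cuts and
applying the letters to the tail. For this purpose all tokens are read as one
arbitrarily chosen point.
\end{defn}

\begin{defn}\label{defn.marker}
Call a symbol \textbf{$k$-low} when its rank is less than $k$. For each step $k$
the \textbf{marker} $\mu_k(v)$ is:
\begin{itemize}
\item the string of letters to the left of the leftmost $k$-low symbol, if that
symbol is a cut;
\item the string of all letters of $v$ followed by its tail, if there is no $k$-low
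symbol and the tail is a token;
\item $\infty$ otherwise.
\end{itemize}
\end{defn}

Writing $\varepsilon$ for the empty string and $s\infty=\infty$, we have
\begin{equation}\label{eq.marker}
\mu_k(sv)=\begin{cases}s\mu_k(v)&k\le r(s)\\ \infty&k>r(s)\end{cases}
\qquad\qquad
\mu_k(\cut tv)=\begin{cases}\mu_k(v)&k\le t\\ \varepsilon&k>t.\end{cases}
\end{equation}

\begin{rmrk}
Think of $\cut tx$ as the point $x$ viewed at level $t$. The cuts
$\cut m,\dots,\cut0$ lead from the identity to a constant. A letter of rank $t$
turns a view at level $t$ back into a full point. Markers record where information
was lost.
\end{rmrk}

\begin{defn}
Suppose $\delta\in L$. Call step $k$ \textbf{$\delta$-rigid} when
$e_k\not\le\delta$. Let $\ell_\delta(v)$ be the greatest level $\ell$ such that
$\mu_k(v)=\infty$ for all $\delta$-rigid $k\le\ell$. Write $v\equiv_\delta v'$ when:
\begin{enumerate}
\item $\mu_k(v)=\mu_k(v')$ for every $\delta$-rigid $k$, and
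\item $d_\ell(|v|,|v'|)\le\delta$, where $\ell=\ell_\delta(v)=\ell_\delta(v')$.
\end{enumerate}
This is an equivalence relation.
\end{defn}

\begin{lemm}\label{lemm.equiv}
\begin{enumerate}
\item Prefixing a symbol preserves $\equiv_\delta$.
\item If no $\delta$-rigid step lies between $t$ and $t'$ then
$\cut tv\equiv_\delta\cut{t'}v$.
\item If $\delta\le\gamma$ and $v\equiv_\delta v'$ then $v\equiv_\gamma v'$.
\end{enumerate}
\end{lemm}
\begin{proof}
\begin{enumerate}
\item Markers are handled by \eqref{eq.marker}. A cut keeps values and does not
raise $\ell_\delta$. For a letter $s$ we have
$\min(\ell_\delta(sv),r(s))\le\ell_\delta(v)$, and $s$ is an $r(s)$-map.
\item The two words have the same rigid markers and the same value.
\item Every $\gamma$-rigid step is $\delta$-rigid. So only the distance needs
checking, and only when $\ell'=\ell_\gamma(v)$ exceeds $\ell=\ell_\delta(v)$. Then
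$w=\mu_{\ell+1}(v)=\mu_{\ell+1}(v')$ is not $\infty$. If $w$ ends in a token then
$|v|=|v'|$.

Otherwise let $\rho$ be the least of $\ell'$ and the ranks of the letters of $w$.
Both values are in the image of $w$, so $d_{\ell'}(|v|,|v'|)=d_\rho(|v|,|v'|)$. For
$\ell<k\le\rho$ the leftmost $k$-low symbol of $v$ is a cut, so $k$ is not
$\gamma$-rigid. By Lemma~\ref{lemm.profile},
$d_\rho(|v|,|v'|)\le d_\ell(|v|,|v'|)\vee\gamma=\gamma$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Controls, and the algebra}

\begin{defn}
Write $v\le v'$ when $v'$ is obtained from $v$ by raising the ranks of some cuts,
and possibly replacing the tail by a later token. Every token counts as later than
every point.

A \textbf{control} is a function $g:V^r\to\{0,\dots,m\}$, with $r\ge0$, such that:
\begin{enumerate}
\item $g$ is monotone for $\le$.
\item For every $\delta$, if $\vec v\equiv_\delta\vec v'$ componentwise then no
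$\delta$-rigid step lies between $g(\vec v)$ and $g(\vec v')$.
\end{enumerate}
\end{defn}

Constants are controls, and controls are closed under $\min$ and $\max$.

\begin{lemm}\label{lemm.tests}
Suppose $e_j=e_k$. Suppose either that $v,v'$ are words with
$\mu_k(v)\ne\mu_k(v')$, or that they are points with $e_k\le d_m(v,v')$. Then some
unary control takes the value $j$ on one of $v,v'$ and the value $j-1$ on the other.
\end{lemm}
\begin{proof}
\emph{The case of markers.}
Give each marker an ordinal height. A string of letters has its length, $\infty$
has height $\omega$, and a string ending in $\sharp_i$ has height $\omega+1+i$.
Write $\mu\sqsubseteq\mu'$ when $\mu=\mu'$ or $\mu$ has smaller height than $\mu'$.
This is a partial order, and $z\le z'$ implies $\mu_k(z)\sqsubseteq\mu_k(z')$.

By symmetry assume $\mu_k(v)\not\sqsubseteq\mu_k(v')$. Let $g(z)=j$ if
$\mu_k(v)\sqsubseteq\mu_k(z)$, and $g(z)=j-1$ otherwise. This is a control, since
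$j$ is $\delta$-rigid exactly when $k$ is.

\emph{The case of points.}
As $e_k$ is join-prime, there is a greatest $\kappa$ with $e_k\not\le\kappa$. Let
$g(z)=j$ if $z\equiv_\kappa v$ or some $\kappa$-rigid marker of $z$ ends in a token.
Otherwise let $g(z)=j-1$. Then $g(v)=j$ and $g(v')=j-1$. If $j$ is $\delta$-rigid
then $\delta\le\kappa$, so $g$ is constant on $\equiv_\delta$-classes by
Lemma~\ref{lemm.equiv}(3).

For monotonicity, a marker ending in a token still ends in one after we go up in
$\le$. Now suppose $z\equiv_\kappa v$, so all $\kappa$-rigid markers of $z$ are
$\infty$. Raising cuts changes neither these markers nor the value. Some step
$i\le n$ is $\kappa$-rigid, and no letter is $i$-low, so $z$ has no $i$-low symbol.
Hence replacing the tail by a token makes $\mu_i$ end in a token.
\end{proof}

\begin{defn}
Make $V$ into an algebra with a constant for every tail, a unary operation
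$z\mapsto sz$ for every letter $s$, and an operation
\[
(\vec v,z)\longmapsto\cut{g(\vec v)}z
\]
for every control $g$. By Lemma~\ref{lemm.equiv} each $\equiv_\delta$ is a
congruence. Let $\Sigma_\delta$ be the equational theory of $V/{\equiv_\delta}$.
\end{defn}

We will prove that the $\Sigma_\delta$ are all the extensions of $\Sigma_0$. We
identify each word with a closed term denoting it.

\begin{rmrk}\label{rmrk.zero}
Every step is $0$-rigid. So the following equations lie in $\Sigma_0$, and we use
them freely:
\begin{itemize}
\item $M\approx N$, if $M$ and $N$ have the same value and markers at all arguments;
\item $\cut\ell x\approx\cut\ell y$, for points $x,y$ with $d_\ell(x,y)=0$;
\item $\cut0z\approx\cut0z'$, for variables $z,z'$.
\end{itemize}
The operations are monotone and preserve each $\equiv_\delta$. So substituting
terms into a control gives a control. By merging adjacent cuts with $\min$ and
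inserting $\cut m$, every term in variables $\vec z$ is therefore $\Sigma_0$-equal
to a \textbf{normal term}
\[
\cut{g_0}\,s_1\,\cut{g_1}\cdots s_q\,\cut{g_q}\,y .
\]
Here the $g_j$ are controls in $\vec z$, and the \textbf{end} $y$ is a tail or a
variable.
\end{rmrk}

\subsection{The lattice element attached to a theory}

Until Theorem~\ref{thrm.representation}, fix an equational theory
$\Sigma\supseteq\Sigma_0$, and write $M\approx N$ for equality in $\Sigma$.

\begin{defn}
Let $\mathcal J$ be the set of distances $d(x,y)$ between distinct points with
$x\approx y$. By Proposition~\ref{prop.space}(2,3), $\mathcal J$ is an ideal of
$S$, and $x\approx y$ holds if and only if $d(x,y)\in\mathcal J$. So
$\{\alpha\mid\hat\alpha\in\mathcal J\}$ is an ideal of $L$. Let $\delta$ be its
greatest element. From now on \textbf{rigid} means $\delta$-rigid.

Call step $k$ \textbf{free} when there are words $v\approx v'$ and a unary control
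$\tau$ with $\tau(v)=k$ and $\tau(v')=k-1$.
\end{defn}

\begin{lemm}\label{lemm.free}
\begin{enumerate}
\item If $j>n$ is free then $Z_j\in\mathcal J$.
\item $e_k\le\delta$ if and only if every step $j$ with $e_j=e_k$ is free.
\item A profile $\xi$ is in $\mathcal J$ if and only if $\xi_m\le\delta$.
\end{enumerate}
\end{lemm}
\begin{proof}
\begin{enumerate}
\item Substituting $v$ and $v'$ for $u$ in $\cut{\tau(u)}z$ gives
$\cut jz\approx\cut{j-1}z$. Take points with $d(x,y)=Z_j$. Then
\[
\cut jx\approx\cut{j-1}x\approx\cut{j-1}y\approx\cut jy .
\]
Apply a letter $s$ of rank $j$. The word $s\cut jx$ has the same value and markers
as the point $s(x)$. So $s(x)\approx s(y)$, and these points have distance $Z_j$.
\item If $e_k\le\delta$ then $\Sigma$ equates two points at distance
$\widehat{e_k}$, and we use Lemma~\ref{lemm.tests}. Conversely, choose $j$ with
$n<j\le2n$ and $e_j=e_k$. Then $\widehat{e_k}\le Z_j$ by
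Lemma~\ref{lemm.normal}(2), and $Z_j\in\mathcal J$ by part~1.
\item It suffices to consider generators, and for $\hat\alpha$ this is the
definition of $\delta$. If $e_j\le\delta$ then $Z_j\in\mathcal J$ by parts~2 and~1.
If $Z_j\in\mathcal J$ then $e_j\le\delta$ by Lemma~\ref{lemm.tests} and part~2.
\qedhere
\end{enumerate}
\end{proof}

\begin{lemm}\label{lemm.points}
If $x,y$ are points and $d_\ell(x,y)\le\delta$, then $\cut\ell x\approx\cut\ell y$.
\end{lemm}
\begin{proof}
Assume $x\ne y$. Put $\xi=d(x,y)$ and $\eta=T_\ell\xi$, and let $\zeta$ be the join
of the $Z_j$ with $j>\max(\ell,n)$. By Lemma~\ref{lemm.profile} we have
$\xi\le\eta\vee\zeta$. By Proposition~\ref{prop.space} there is a chain from $x$ to
$y$ whose links have distance at most $\eta$ or at most $\zeta$.

Links of the first kind are equations of $\Sigma$, since $\eta\in\mathcal J$ by
Lemma~\ref{lemm.free}(3). Links of the second kind have $d_\ell=0$, so they become
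equations of $\Sigma_0$ under $\cut\ell$.
\end{proof}

\subsection{Changing the cuts in a term}

\begin{lemm}\label{lemm.homotopy}
Suppose normal terms $M$ and $N$ have the same letters and the same end. Suppose
their rigid markers agree at all arguments. Then $M\approx N$.
\end{lemm}
\begin{proof}
Let $g_j$ and $h_j$ be the controls of $M$ and $N$. Once the letters, the end and
the arguments are fixed, $\mu_k$ depends only on the least $j$, if any, whose
control is below $k$. So the term with controls $\min(g_j,h_j)$ has, at each step
and argument, the marker of $M$ or that of $N$. By comparing both with this term,
we may assume $g_j\le h_j$ for all $j$.

For a level $t$, let $M_t$ have controls $\max(g_j,\min(h_j,t))$. Then $M_0=M$ and
$M_m=N$. The $k$th marker of $M_t$ is that of $N$ if $k\le t$, and that of $M$ if
$k>t$. We show $M_{t-1}\approx M_t$.
\begin{itemize}
\item \emph{Step $t$ is rigid.} The two terms have the same value and markers
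everywhere.
\item \emph{Step $t$ is not rigid.} By Lemma~\ref{lemm.free}(2) it is free, with
witnesses $v,v',\tau$. Form the term with controls $\max(g_j,\min(h_j,\tau(u)))$,
where $u$ is a new variable. Substitute $v$ and $v'$ for $u$.\qedhere
\end{itemize}
\end{proof}

\subsection{The representation theorem}

\begin{prop}\label{prop.sound}
$\Sigma\subseteq\Sigma_\delta$.
\end{prop}
\begin{proof}
Every word is a closed term. So it suffices to show that $v\approx v'$ implies
$v\equiv_\delta v'$ for words. The rigid markers agree by Lemmas~\ref{lemm.tests}
and~\ref{lemm.free}(2). Put $\ell=\ell_\delta(v)$. If $\ell\le n$ or $\delta=1$,
the condition on distance is trivial.

Otherwise some step $k\le n$ is rigid, because $\bigvee_ke_k=1$. Both words have
$\mu_k=\infty$ and no letter is $k$-low, so both tails are points. Take a letter
$s$ of rank $\ell$. All rigid markers of $sv$ are $\infty$, and they stay so when
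we raise every cut to $m$. By Lemma~\ref{lemm.homotopy}, $sv$ is equal in $\Sigma$
to the point $s(|v|)$. The same holds for $v'$. By Lemma~\ref{lemm.free}(3),
\[
d_\ell(|v|,|v'|)=d_m\bigl(s(|v|),s(|v'|)\bigr)\le\delta.\qedhere
\]
\end{proof}

\begin{prop}\label{prop.complete}
$\Sigma_\delta\subseteq\Sigma$.
\end{prop}
\begin{proof}
If no step is rigid, then Lemma~\ref{lemm.homotopy} gives $z\approx\cut0z$ and
$\Sigma$ is inconsistent. Otherwise let $k_0\le n$ be the least rigid step. Suppose
$\Sigma_\delta$ equates the normal terms
\[
M=\cut{g_0}s_1\cdots s_q\cut{g_q}y
\qquad\text{and}\qquad
N=\cut{h_0}s'_1\cdots s'_{q'}\cut{h_{q'}}y'.
\]
By Proposition~\ref{prop.sound} we may replace either by a term equal to it in
$\Sigma$.

Say that $M$ \emph{reaches its end} at $\vec v$ when $g_j(\vec v)\ge k_0$ for all
$j$. If this never happens, then replacing $g_q$ by $0$ changes no rigid marker.
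By Lemma~\ref{lemm.homotopy} we may make that replacement, and by
Remark~\ref{rmrk.zero} we may then replace $y$ by a point. So we may assume that
each of $M$ and $N$ either ends in a point or reaches its end somewhere. Up to
symmetry there are three cases.

\emph{The case where $y$ is a variable $z_i$.}
Choose $\vec v$ at which $M$ reaches its end. Raise all cuts of $v_i$ to $m$, and
replace its tail by a token $\sharp_b$ later than any token in $\vec v$ or $y'$.
Controls are monotone, so $M$ still reaches its end. Its $k_0$th marker is now
$s_1\cdots s_q\,u\,\sharp_b$, where $u$ is the string of letters of $v_i$. The
marker of $N$ is the same. Hence $y'=z_i$, and $M$ and $N$ have the same letters.
Apply Lemma~\ref{lemm.homotopy}.

\emph{The case where neither end is a variable and $y$ is a token.}
At some argument the $k_0$th marker of $M$ is $s_1\cdots s_q\,y$. Again $M$ and $N$
have the same letters and end, and we apply Lemma~\ref{lemm.homotopy}.

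\emph{The case where $y$ and $y'$ are points.}
Let $w=s_1\cdots s_p$ be the longest common prefix of the two strings of letters.
Put
\[
C=\cut{c_0}s_1\cdots s_p\cut{c_p},\qquad c_j=\min(g_j,h_j).
\]
We claim that $M'=C\,s_{p+1}\cdots s_q\,y$ has the same rigid markers as $M$. Fix
an argument and a rigid $k$, and consider the common $k$th marker of $M$ and $N$.
\begin{itemize}
\item If it is a string, then it is $s_1\cdots s_j$ for some $j\le p$. The $j$th
cut is the leftmost $k$-low symbol of both terms, and hence of $M'$.
\item If it is $\infty$, then in neither term does a $k$-low cut occur without a
$k$-low letter to its left. The same is then true of $M'$.
\end{itemize}
This proves the claim. By Lemma~\ref{lemm.homotopy} we get $M\approx Cx$ for the
point $x=s_{p+1}\cdots s_q(y)$. Likewise $N\approx Cx'$ for a point $x'$.

For each argument consider the least rank of a symbol of $C$. Let $\ell$ be the
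maximum of these, attained at $\vec v$. At $\vec v$ we have $\mu_k(Cx)=\infty$ for
all $k\le\ell$, and $Cx\equiv_\delta Cx'$. All letters of $w$ have rank at least
$\ell$, so
\[
d_\ell(x,x')=d_\ell(w(x),w(x'))\le\delta .
\]
By Lemma~\ref{lemm.points}, $\cut\ell x\approx\cut\ell x'$. At every argument $C$
contains a symbol of rank at most $\ell$, so inserting $\cut\ell$ after $C$ changes
no marker. Therefore
\[
M\approx Cx\approx C\cut\ell x\approx C\cut\ell x'\approx Cx'\approx N.\qedhere
\]
\end{proof}

\begin{thrm}[Representation]\label{thrm.representation}
The map $\delta\mapsto\Sigma_\delta$ is an isomorphism from $L$ to $\Ext(\Sigma_0)$.
\end{thrm}
\begin{proof}
It is monotone by Lemma~\ref{lemm.equiv}(3), and surjective by
Propositions~\ref{prop.sound} and~\ref{prop.complete}. Two points at distance
$\hat\alpha$ are equated by $\Sigma_\delta$ if and only if $\alpha\le\delta$, so it
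reflects the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm.A}]
The one-element lattice satisfies all three conditions. Otherwise, 1 implies 2 by
Lemma~\ref{lemm.switch}, 2 implies 3 by Proposition~\ref{prop.necessary}, and
3 implies 1 by Theorem~\ref{thrm.representation}.
\end{proof}

\part{Lattices of $\lambda$-theories}

In Part~\ref{part.equational} we could choose the signature. Now it is fixed, and
every definable map has a fixed point. We first build a $\lambda$-model using
constants, and then remove the constants.

Fix a nonempty finite poset $P$. Let $G$ be the free group of countably infinite
rank. In $G$ every element other than $1$ has infinitely many conjugates.

\section{A $\lambda$-model with atoms}\label{sect.model}

\subsection{Syntax and evaluation}

\begin{defn}
Fix a countably infinite set $\mathbb A$ of \textbf{atoms}, and an atom $o$. A
\textbf{datum} is a pair $ga$ with $g\in G$ and $a\in\mathbb A$. The group $G$ acts
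on data on the left. A \textbf{result} is a datum, $\ttt$ or $\fff$.

We use $\lambda$-terms with the constants
\[
[d]_p,\ \ttt,\ \fff,\ \tf{mul}_g,\ \tf{if},\ \tf{and},\ \tf{all},\ \tf{here}_p,\
\tf{look}_p,\ \tf{far},\ \tf{zip}_j,\ \tf{gen}_j
\]
for data $d$, $p\in P$, $g\in G$ and $j\in\mathbb N$. A \textbf{stack} $\pi$ is a
finite list of closed terms. Write $\Lambda_o$ for the closed terms containing no
atom other than $o$. For $M\in\Lambda_o$, write $M^a$ for $M$ with $o$ replaced by
$a$.

Enumerate as $c_0,c_1,\dots$ the constants other than the $[d]_p$ and the
$\tf{gen}_j$. Also enumerate all tuples $(M,N,f_1,\dots,f_r)$ with
$M,N\in\Lambda_o$, $r\ge0$, and distinct $f_i\in G$.
\end{defn}

\begin{defn}
The relations $M\Downarrow_pv$, between closed terms and results, are the least
closed under the following rules. We write $\Downarrow$ for $\Downarrow_p$, and $d$
ranges over data. Derivations are well-founded but may branch infinitely.
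\begin{enumerate}
\item $\ttt\Downarrow\ttt$, $\fff\Downarrow\fff$, and $[d]_p\Downarrow d$.
\item $(\lambda x.Q)Z\pi\Downarrow v$ if $Q[x:=Z]\pi\Downarrow v$.
\item $\tf{mul}_gZ\Downarrow gd$ if $Z\Downarrow d$.
\item $\tf{if}\,ZZ_1Z_2\pi\Downarrow v$ if $Z\Downarrow w\ne\fff$ and
$Z_1\pi\Downarrow v$, or if $Z\Downarrow\fff$ and $Z_2\pi\Downarrow v$.
\item $\tf{and}\,Z_1Z_2\Downarrow\ttt$ if both $Z_i\Downarrow\ttt$, and
$\tf{and}\,Z_1Z_2\Downarrow\fff$ if some $Z_i\Downarrow\fff$.
\item $\tf{all}\,Z\Downarrow\ttt$ if $ZY\Downarrow\ttt$ for every closed $Y$, and
$\tf{all}\,Z\Downarrow\fff$ if $ZY\Downarrow\fff$ for some closed $Y$.
\item $\tf{here}_p\Downarrow\ttt$, and $\tf{here}_q\Downarrow\fff$ for $q\ne p$.
\item $\tf{look}_qZ\Downarrow\ttt$ if $p\le q$ and $Z\Downarrow_q\ttt$.
\item $\tf{far}\,ZZ'\Downarrow\ttt$ if there are stacks $\pi_0,\pi_1,\dots$ with
$Z\pi_i\Downarrow g_ia_i$ and $Z'\pi_i\Downarrow h_ib_i$, where the $g_i^{-1}h_i$
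are pairwise distinct.
\item $\tf{gen}_jZ\pi\Downarrow v$ if $Z\,c_j\,\tf{gen}_{j+1}\,\pi\Downarrow v$.
\item Let $(M,N,f_1,\dots,f_r)$ be the $j$th tuple. Then:
\begin{enumerate}
\item $\tf{zip}_jX_1\cdots X_r\pi\Downarrow v$ if $M^a\pi\Downarrow v$ for all
atoms $a$.
\item $\tf{zip}_jX_1\cdots X_r\pi\Downarrow gd$ if, for some $i$, we have
$X_i\Downarrow d$, and $M^a\pi\Downarrow ga$ and $N^a\pi\Downarrow gf_ia$ for all
atoms $a$.
\end{enumerate}
\end{enumerate}
\end{defn}

\subsection{Renaming and contexts}

\begin{defn}
A \textbf{renaming} is a surjection $\sigma$ from data to data that commutes with
the action of $G$, and such that only finitely many group elements occur in the
$\sigma(a)$ for $a\in\mathbb A$. Renamings act on results, and on terms through
the constants $[d]_p$. Since $\mathbb A$ is infinite, any assignment of data to
finitely many atoms extends to a renaming.
\end{defn}

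\begin{lemm}\label{lemm.rename}
\begin{enumerate}
\item If $M\Downarrow_pga$ then $a$ occurs in $M$, in a constant with subscript $p$.
\item A term has at most one result at $p$.
\item If $M\Downarrow_pv$ then $M\sigma\Downarrow_pv\sigma$.
\item If $M\sigma$ has a result at $p$ then so does $M$.
\end{enumerate}
\end{lemm}
\begin{proof}
Each part is by induction on derivations, for all terms and renamings at once.
\begin{enumerate}
\item For rule 11(a), use a premise whose atom $a$ is not that of the result. The
other rules are immediate.
\item Each premise has a unique result by induction. This excludes any competing
instance of a rule. In rule~11, a fixed $v$ cannot equal $ga$ for all $a$, and the
premises of (b) determine $g$ and $i$.
\item For rule~6 use surjectivity of $\sigma$. For rule~9, $\sigma$ multiplies each
$g_i^{-1}h_i$ on both sides by elements of a fixed finite set, so infinitely many
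values remain. For rule~11, choose $a$ not occurring in $\pi$ or $v$. For any atom
$b$ there is a renaming that agrees with $\sigma$ on the atoms of $\pi$ and $v$ and
sends $a$ to $b$. It turns the premises for $a$ into the required premises for $b$.
\item By parts~2 and~3, a result that we obtain from the induction hypothesis is
mapped by the renaming to the result in the premise. With this, all rules before
rule~11 are handled as in part~3; witnesses in rules~6 and~9 are lifted by
surjectivity.

For rule~11, choose $a$ not in $\pi$, and $b$ not in $\pi\sigma$ or the result. Let
$\sigma'$ agree with $\sigma$ on the atoms of $\pi$ and send $a$ to $b$. Then
$(M^a\pi)\sigma'=M^b(\pi\sigma)$, so $M^a\pi$ has a result. By part~1, its atom, if
any, is $a$ or occurs in $\pi$. In case (a) it cannot be $a$. In case (b) the
result must be $ga$, and likewise $N^a\pi\Downarrow_pgf_ia$. Renaming $a$ by part~3
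gives the premises for all other atoms.\qedhere
\end{enumerate}
\end{proof}

\begin{defn}
For an up-closed set $U\subseteq P$, write $M\lesssim_UN$ when
$M\pi\Downarrow_pv$ implies $N\pi\Downarrow_pv$ for all $p\in U$, $\pi$ and $v$.
Write $M\sim N$ when $M\lesssim_PN\lesssim_PM$. Put $B=\Lambda_o/{\sim}$.
\end{defn}

\begin{lemm}\label{lemm.context}
\begin{enumerate}
\item If $M\lesssim_UN$ and $C$ has at most $x$ free, then
$C[x:=M]\lesssim_UC[x:=N]$.
\item To check $\sim$ on $\Lambda_o$ it suffices to use stacks over $\Lambda_o$.
\item $B$ is a $\lambda$-model, and is finitely generated under application.
\end{enumerate}
\end{lemm}
\begin{proof}
\begin{enumerate}
\item We show, for all $C$ and $p\in U$, that $C[M]\Downarrow_pv$ implies
$C[N]\Downarrow_pv$, by induction on the derivation. Suppose the head of $C$ is not
$x$. Each premise of the last rule has the form $C'[M]\Downarrow_qw$ with
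$q\ge p$, so the same rule applies to $C[N]$. Now suppose $C=xC_1\cdots C_k$. The
previous case, applied to $MC_1\cdots C_k$ and the same derivation, gives
$M\,C_1[N]\cdots C_k[N]\Downarrow_pv$. Then use $M\lesssim_UN$.
\item Suppose $M$ and $N$ agree on such stacks, and let $\pi$ be arbitrary. Apply
Lemma~\ref{lemm.rename} to the renamings that fix $o$ and send the other atoms of
$\pi$ into $Go$. We see that $M\pi$ has a result at $p$ exactly when $N\pi$ does,
and that the results agree under all these renamings. So they are equal.
\item Application is well-defined by part~1, and rule~2 gives $\beta$. An
abstraction has no result on the empty stack. So by part~2, two abstractions that
agree on all arguments in $B$ are equal. Finally, $B$ is generated by $K$, $S$,
$\tf{gen}_0$ and the $[o]_p$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The congruences of the model}

\begin{nttn}
Write $\bot$ for $(\lambda x.xx)(\lambda x.xx)$, which has no result on any stack.
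Put $Z|_p=\tf{if}\,\tf{here}_p\,Z\,\bot$. Given terms $Z_p$ for $p\in P$, nested
conditionals on the $\tf{here}_p$ give a term $\sum_pZ_p$ that behaves at each $p$
like $Z_p$. In particular $Z\sim\sum_pZ|_p$.
\end{nttn}

\begin{defn}
The \textbf{kind} of a closed term at $p$ is one of: no result, $\ttt$, $\fff$, a
datum. For $M,N\in\Lambda_o$ put
\[
D_p(M,N)=\{g^{-1}h\mid M\pi\Downarrow_pgo\text{ and }N\pi\Downarrow_pho
\text{ for some stack $\pi$ over }\Lambda_o\}.
\]
Call $M$ and $N$ \textbf{close at $p$} when $D_p(M,N)$ is finite, and $M\pi$ and
$N\pi$ have the same kind at $p$ for all stacks $\pi$ over $\Lambda_o$.
\end{defn}

\begin{lemm}\label{lemm.far}
If $M$ and $N$ are not close at $p$, then the congruence generated by $(M,N)$
contains $(I|_q,\bot)$ for every $q\le p$.
\end{lemm}
\begin{proof}
We find $C\in\Lambda_o$ such that exactly one of $CM$ and $CN$ has result $\ttt$ at
$p$. Any two kinds of $Z$ are separated in this way by one of
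$\tf{if}\,Z\,\ttt\,\bot$, $\tf{if}\,Z\,\bot\,\ttt$ and
$\tf{if}\,(\tf{mul}_1Z)\,\ttt\,\bot$. If instead $D_p(M,N)$ is infinite, take
$C=\tf{far}\,M$. Now apply $\lambda z.(\tf{if}\,(\tf{look}_p(Cz))\,I\,\bot)|_q$.
\end{proof}

\begin{lemm}\label{lemm.close}
If $M$ and $N$ are close at $p$, then $(M|_p,N|_p)$ generates the same congruence
as the pairs $([o]_p,[fo]_p)$ for $f\in D_p(M,N)$.
\end{lemm}
\begin{proof}
If $M\pi\Downarrow_pgo$ and $N\pi\Downarrow_pgfo$, then
$\lambda z.\tf{mul}_{g^{-1}}(z\pi)$ sends $(M|_p,N|_p)$ to $([o]_p,[fo]_p)$.

Conversely list $D_p(M,N)$ as $f_1,\dots,f_r$, and let $j$ be the index of
$(M,N,f_1,\dots,f_r)$. It suffices to show that
\[
(\tf{zip}_j[o]_p\cdots[o]_p)|_p\sim M|_p
\qquad\text{and}\qquad
(\tf{zip}_j[f_1o]_p\cdots[f_ro]_p)|_p\sim N|_p .
\]
Take a stack $\pi$ over $\Lambda_o$ and an atom $a\ne o$. By
Lemma~\ref{lemm.rename}, $M^a\pi$ and $N^a\pi$ have the common kind of $M\pi$ and
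$N\pi$. If there is no result then rule~11 does not apply. If the result is $\ttt$
or $\fff$ then rule~11(a) gives it.

Otherwise $M^a\pi\Downarrow_pgb$ and $N^a\pi\Downarrow_phc$, with
$b,c\in\{a,o\}$. For each $u\in G$, rename $a$ to $o$ and $o$ to $uo$. This turns
$M^a$ and $N^a$ back into $M$ and $N$, and turns $\pi$ into another stack over
$\Lambda_o$.
\begin{itemize}
\item If $b\ne c$ then $D_p(M,N)$ contains $u^{-1}g^{-1}h$ for all $u$, or
$g^{-1}hu$ for all $u$. This is impossible.
\item If $b=c=o$ then $D_p(M,N)$ contains all conjugates of $g^{-1}h$. So $g=h$,
and rule~11(a) gives $go$ in both equations.
\item If $b=c=a$ then $g^{-1}h=f_i$ for some $i$. Rule~11(b) gives $go$ in the
first equation and $ho$ in the second.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop.conB}
Add a new top $\top$ to the subgroup lattice of $G$. Then $\Con(B)$ is isomorphic
to the lattice of families $(H_p)_{p\in P}$ in this lattice for which
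$\{p\mid H_p=\top\}$ is down-closed.
\end{prop}
\begin{proof}
For such a family $H$, let $\theta_H$ be generated by the pairs $(I|_p,\bot)$ where
$H_p=\top$, and the pairs $([o]_p,[ho]_p)$ where $h\in H_p\ne\top$.

For a congruence $\theta$, put $H(\theta)_p=\top$ if $(I|_p,\bot)\in\theta$, and
otherwise $H(\theta)_p=\{h\mid([o]_p,[ho]_p)\in\theta\}$. The constants
$\tf{mul}_g$ show that the latter is a subgroup. Lemma~\ref{lemm.far} gives
down-closure. Note that $(I|_p,\bot)\in\theta$ implies $(Z|_p,\bot)\in\theta$ for
all $Z$. It follows that both assignments are monotone. We show they are inverse.

\emph{Proof that $\theta_{H(\theta)}=\theta$.}
One inclusion is clear. Suppose $(M,N)\in\theta$. It suffices that
$(M|_p,N|_p)\in\theta_{H(\theta)}$ for each $p$. If $H(\theta)_p=\top$ this follows
from the note above. Otherwise $M$ and $N$ are close at $p$ by
Lemma~\ref{lemm.far}, and we use Lemma~\ref{lemm.close}.

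\emph{Proof that $H(\theta_H)=H$.}
Let $U=\{p\mid H_p\ne\top\}$ and fix $p\in U$. Being close at $p$ with
$D_p\subseteq H_p$ is an equivalence relation, and it suffices that it contains
$\theta_H$. As an equivalence relation, $\theta_H$ is generated by the pairs
$(CX,CX')$ with $C\in B$ and $(X,X')$ a generating pair.

For the pair $(I|_q,\bot)$ we have $q\notin U$. So $CX$ and $CX'$ behave identically
at $p$, by Lemma~\ref{lemm.context}(1). For the pair $([o]_q,[ho]_q)$, consider
$C[a]_q\pi$ with $a\ne o$ and $\pi$ over $\Lambda_o$, and apply
Lemma~\ref{lemm.rename}. The terms $CX\pi$ and $CX'\pi$ have the same outcome at
$p$ unless $C[a]_q\pi\Downarrow_pga$ for some $g$. In that case $q=p$, and the
results are $go$ and $gho$ with $h\in H_p$.
\end{proof}

\section{Removing the constants}\label{sect.pure}

We now change the application on a retract of $B$. The congruences stay the same,
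but every element becomes the denotation of a pure term.

\subsection{A new application and abstraction}

A \textbf{truth value} is an element of $B$ of the form $\tf{if}\,Z\,\ttt\,\fff$.
It is determined by whether, at each $p$, it is $\ttt$, $\fff$ or undefined. Using
$\tf{and}$ and $\tf{if}$ we define connectives $\wedge$ and $\vee$ that follow
Kleene's strong tables at each $p$. By Lemma~\ref{lemm.rename}, when $\tf{all}$ is
applied to an element of $B$ we may let $Y$ range over $B$ alone.

\begin{defn}
Let $B'\subseteq B$ consist of the triples $[u,v,z]=\lambda w.wuvz$ in which $u$
and $v$ are truth values. There are terms $\tf{hd}$, $\tf{tg}$ and $\tf{bd}$ that
extract the three components, the first two returning truth values on all of $B$.
Put
\[
\rho(y)=[\hd y,\tg y,\bd y],\qquad
y^p=[\hd y,\ \tf{if}\,\tf{here}_p\,\ttt\,(\tg y),\ \bd y],\qquad
\iota(z)=[\bot,\bot,z].
\]
Call $\phi:B'\to B'$ \textbf{representable} when it is given by an element of $B$.
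For such $\phi$ and for $x,y\in B'$ define
\begin{align*}
\Lam(\phi)&=\Bigl[\,\fff,\ \textstyle\sum_p\tf{all}\,(\lambda y.\hd\phi(y^p)),\
\lambda y.\phi(\rho(y))\,\Bigr],\\
x*y&=\bigl[\,(\tg x\wedge\tg y)\vee\hd r,\ \tg r,\ \bd r\,\bigr],
\quad\text{where } r=\tf{if}\,(\hd x)\;k\;((\bd x)\,y).
\end{align*}
Here $k\in B'$ is an element to be chosen in Lemma~\ref{lemm.generate}. Note that
$\Lam$ does not depend on $k$.
\end{defn}

\begin{lemm}\label{lemm.beta}
$\Lam(\phi)*y=\phi(y)$.
\end{lemm}
\begin{proof}
Here $r=\phi(y)$. Write $\tau=\tg\Lam(\phi)$. We must show that
$(\tau\wedge\tg y)\vee\hd r$ agrees with $\hd r$ at each $p$.
\begin{itemize}
\item \emph{$\hd r$ is $\ttt$ at $p$.} This is immediate.
\item \emph{$\hd r$ is undefined at $p$.} We need that $\tau$ and $\tg y$ are not
both $\ttt$ at $p$. If they were, then $y=y^p$, and the definition of $\tau$ would
make $\hd r$ true at $p$.
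\item \emph{$\hd r$ is $\fff$ at $p$.} We need that $\tau$ or $\tg y$ is $\fff$ at
$p$. If $\tg y$ is not, then $y\lesssim_Py^p$. By Lemma~\ref{lemm.context}(1),
$\hd\phi(y^p)$ is $\fff$ at $p$, and hence so is $\tau$.\qedhere
\end{itemize}
\end{proof}

Interpret pure terms in $B'$, using $*$ for application and $\Lam$ for abstraction.
Both are given by terms over $B$, so every function to be abstracted is
representable. By Lemma~\ref{lemm.beta} this is an environment model in the sense
of \cite{Mey}. Hence the equations it validates form a $\lambda$-theory $T$.

\subsection{Every element is definable}

\begin{lemm}\label{lemm.generate}
For a suitable $k$, every element of $B'$ is the denotation of a closed pure term.
\end{lemm}
\begin{proof}
Let $\omega'$ and $K'$ be the denotations of $\lambda x.xx$ and $\lambda xy.x$. For
every $y$, the truth value $\hd(y^p*y^p)$ is $\ttt$ at $p$. So $\tg\omega'=\ttt$.
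Every abstraction has first component $\fff$, so $\tg K'=\fff$. It follows that
$\hd(\omega'*\omega')=\ttt$, and then that
\[
(\omega'*\omega')*K'=k .
\]
So $k$ is definable, whatever it is.

For $u,v\in B'$ form the pair $\Lam(z\mapsto\rho(\tf{if}\,(\tg z)\,u\,v))$. Applying
it to $\omega'$ gives $u$, and applying it to $K'$ gives $v$. Let $k$ be an iterated
pair listing $\iota(z)$ for $z$ in a finite generating set of $B$, together with
\[
\mathit{app}=\Lam\bigl(x\mapsto\Lam(y\mapsto\iota((\bd x)(\bd y)))\bigr)
\qquad\text{and}\qquad
\mathit{out}=\Lam(x\mapsto\rho(\bd x)).
\]
None of these mentions $*$, so the choice is not circular. We have
$\mathit{app}*\iota(z)*\iota(z')=\iota(zz')$, so every $\iota(z)$ is definable.
Finally $\mathit{out}*\iota(z)=z$ for $z\in B'$.
\end{proof}

\begin{prop}\label{prop.pure}
For this $k$ we have $\Ext(T)\cong\Con(B)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemm.generate}, $(B',*)$ is the closed term model of $T$. By
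Lemma~\ref{lemm.beta}, its congruences are the equivalence relations preserved by
all representable maps.

Send $\theta\in\Con(B)$ to its restriction to $B'$. Send $\psi\in\Con(B',*)$ to
$\{(z,z')\mid(\iota(z),\iota(z'))\in\psi\}$. The latter is a congruence, because
$y\mapsto\iota(c\,(\bd y))$ is representable for each $c\in B$. The two assignments
are monotone. They are inverse because $\iota$, $\tf{bd}$ and $\rho$ are given by
terms, $\bd\iota(z)=z$, and $\rho$ fixes $B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm.B}]
If $P$ is empty, take the inconsistent theory. Otherwise each
$K_p\setminus\{1\}$ is a finite lattice. By Theorem~\ref{thrm.tuma} it is an
interval of subgroups of a countable group. The top of that interval is a quotient
of $G$. So $K_p\setminus\{1\}$ is isomorphic to the lattice of subgroups of $G$
containing some $H_p$. By Propositions~\ref{prop.conB} and~\ref{prop.pure}, the
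family $(H_p)$ corresponds to a $\lambda$-theory whose extensions form the required
lattice.

When every $K_p$ has two elements we get the lattice of down-closed subsets of $P$,
and every finite distributive lattice has this form. When $P=\{p\}$ we get $K_p$.
\end{proof}

\section{Conclusions}

Any lattice of theories comes with a path from a constant map to the identity, and
a contraction is the trace that this path leaves on the lattice. For the lattices
of Theorem~\ref{thrm.A}, that trace is enough to rebuild a theory.

\subsection{Related work}

\subsubsection{Lattices of equational theories}

Lemma~\ref{lemm.switch} goes back to McKenzie \cite{McK}, who also used
endomorphisms of finite lattices to obtain obstructions. Lampe \cite{Lam86} derived
the Zipper condition by walking along a path from $\mathbf 0$ to $\mathbf 1$, and
Lemma~\ref{lemm.path} uses the same idea. Stronger necessary conditions are due to
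Ern\'e, Tardos and Lampe \cite{Ern,Lam91}.

The closest positive result is that of Pigozzi and Tardos \cite{PT}: an algebraic
lattice with completely join-irreducible top is a lattice of equational theories.
In finite height this is the case $m=1$ of contractibility. Finite distributive
lattices were also known to occur; see the discussion in \cite{ABT}.

Newrly, Nurakunov, and Bucciarelli and Salibra \cite{New,Nur,BS} describe lattices
of equational theories as congruence lattices of special algebras. Those
descriptions quantify over algebras, whereas contractibility is a test on the
lattice itself. To our knowledge no such test was known for finite modular or
finite join-semidistributive lattices.

\subsubsection{Lattices of $\lambda$-theories}

Lusin and Salibra \cite{LS} proved Zipper-type conditions for $\lambda$-theories.
Manzonetto and Salibra \cite{MS08} showed that every finite Boolean lattice has the
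form $\Ext(T)$. This is the case of Theorem~\ref{thrm.B} where $P$ is an antichain
and each $K_p$ has two elements. A survey is in \cite{MS10}.

\subsubsection{Sources of the techniques}

Lemma~\ref{lemm.context}(1) is a context lemma in the style of Milner \cite{Mil}.
The parallel connectives and the quantifier follow Plotkin \cite{Plo}. The step
from one fresh atom to all atoms in Lemma~\ref{lemm.rename} is the some/any
reasoning of nominal techniques \cite{GP,GG}. Lemma~\ref{lemm.generate} is modelled
on the method of Baeten and Boerboom \cite{BB} for giving
$(\lambda x.xx)(\lambda x.xx)$ a prescribed meaning in a graph model.

\subsection{Future work}\label{subsect.future}

\subsubsection{The remaining finite lattices}

Some hypothesis is needed in Theorem~\ref{thrm.A}. The meet-semilattice $2\times2$
has a switch. Its seven congruences form a lattice whose top is not a join of
join-primes, so this lattice is not contractible. Lemma~\ref{lemm.path} still
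applies to such lattices, but our construction uses join-primeness in
Lemma~\ref{lemm.tests}. We do not know whether the problem is decidable for
arbitrary finite lattices.

\subsubsection{Closing the gap for the $\lambda$-calculus}

Is every finite contractible lattice the lattice of extensions of a
$\lambda$-theory? The nine-element lattice of Example~\ref{xmpl.small} is a first
test case. A positive answer by our methods would need a version of
Lemma~\ref{lemm.close} that can handle the cuts of Section~\ref{sect.words}.

\end{document}
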